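# Magnetic catalysis of chiral symmetry breaking in the Schwinger–Dyson equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the rainbow Schwinger–Dyson equation for a Dirac fermion in a constant magnetic field in four dimensions, with an ultraviolet cutoff on the photon. All Landau levels and all spin components of the self-energy are kept. We prove that the fermion mass does not vanish with the bare mass, for every positive coupling constant and in every covariant gauge. This is the *magnetic catalysis* predicted by Gusynin, Miransky and Shovkovy.

At weak coupling we determine the mass up to a relative error which tends to zero. For a bare photon this proves the predicted exponent and gives the prefactor with its gauge dependence. For a screened photon it gives the parameters of a formula which had been obtained by a numerical fit.

*Keywords:* Dirac operator, magnetic field, Landau levels, chiral symmetry breaking, dynamical mass, matrix Dyson equation

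## 1. Introduction

Physicists expect a constant magnetic field $B$ to make massless electrons massive, however small the coupling constant $\alpha$ is. Gusynin, Miransky and Shovkovy predicted this in 1995 from the rainbow (or ladder) approximation of quantum electrodynamics [3, 4]. They found a mass

$$m_{\rm dyn}= C\sqrt B\,\exp\Big(-\frac\pi2\sqrt{\frac{\pi}{2\alpha}}\Big),\tag{1}$$

with $C$ of order one. They later included the screening of the photon and obtained a second formula, whose parameters were fitted numerically [5]. See [6, 9, 10] for further work and [12] for a review. These derivations assume that the lowest Landau level dominates, and usually freeze the mass function in the denominator of the propagator. Rigorous results on rainbow equations are available without magnetic field, where a nonzero mass is obtained at sufficiently strong coupling [11, 13, 15]. To our knowledge, neither (1) nor the generation of a mass at arbitrary coupling has been proved for the magnetic equation with all its Landau levels.

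Our three theorems are stated in Section 2. The first one establishes the effect for every $\alpha>0$ and for a large class of photon propagators. It is proved in Section 3, where we treat the equation as a matrix Dyson equation. We take the existence argument from Helton, Rashidi Far and Speicher [8], and the idea of deriving a priori bounds from positivity of the self-energy from Ajanki, Erdős and Krüger [1]. The uniform lower bound on the self-energy map assumed in [1] fails here, and we replace it by a local one on each Landau level. The two weak coupling formulas are proved in Section 4 and compared with earlier computations in Section 5.

The results concern the rainbow equation with a fixed ultraviolet cutoff, not full quantum electrodynamics. It is argued in [5] that vertex corrections matter in covariant gauges and that the screened equation is the reliable one. We therefore treat both cases.

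## 2. Main results

Let $\gamma_1,\dots,\gamma_4$ be Hermitian $4\times4$ matrices with $\gamma_\mu\gamma_\nu+\gamma_\nu\gamma_\mu=2\delta_{\mu\nu}$. Set $\gamma_5=\gamma_1\gamma_2\gamma_3\gamma_4$ and $\sigma=-i\gamma_1\gamma_2$. We split vectors of $\mathbb R^4$ as $k=(k_\perp,k_\parallel)$, with $k_\perp=(k_1,k_2)$. For $B>0$, the Euclidean Dirac operator on $L^2(\mathbb R^4,\mathbb C^4)$ is

$$H=\gamma\cdot(-i\nabla-\mathcal A),\qquad \mathcal A(x)=\tfrac B2(-x_2,x_1,0,0).$$

Let $T(k)=1-k\otimes k/|k|^2$. We call $D$ an *admissible propagator* if it is a $C^1$ map from $\mathbb R^4\setminus\{0\}$ to the real symmetric nonnegative $4\times4$ matrices, if $D(Ok)=OD(k)O^T$ for all $O\in SO(2)\times O(2)$, and if, for some $C,c>0$,

$$\|D(k)\|+|k|\,\|\nabla D(k)\|\le \frac{C}{|k|^2(1+|k|)^{12}},\qquad D(k)\ge c\,|k|^2\,T(k)\ \text{ for }|k|\le c.\tag{2}$$

We have two examples in mind. The bare propagator in the covariant gauge $\xi\ge0$, with cutoff $\Lambda>0$, is

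$$D^{\xi}(k)=\frac{e^{-|k|^2/\Lambda^2}}{|k|^2}\Big(1-(1-\xi)\frac{k\otimes k}{|k|^2}\Big).$$

With $1_\perp$ and $1_\parallel$ the projections onto the two coordinate planes, the propagator screened by $N$ flavours is

$$D^{\rm sc}(k)=e^{-|k|^2/\Lambda^2}\Big(\frac{1_\perp}{|k|^2}+\frac{1_\parallel}{|k|^2+M_\gamma^2\,e^{-|k_\perp|^2/2B}}\Big),\qquad M_\gamma^2=\frac{2N\alpha B}{\pi}.$$

Up to the cutoff, these are the first two terms of [5, Eq. (26)], with the photon mass used there. We omit the third term of that formula, which does not couple the lowest Landau level to itself.

For a bare mass $m>0$, the *rainbow Schwinger–Dyson equation* is

$$\Sigma=m+\Phi(S),\qquad S=(iH+\Sigma)^{-1},\tag{3}$$

where, with summation over repeated indices,

$$\Phi(X)=4\pi\alpha\int_{\mathbb R^4} D_{\mu\nu}(k)\,\gamma_\mu\,e^{ik\cdot x}Xe^{-ik\cdot x}\,\gamma_\nu\,\frac{d^4k}{(2\pi)^4}.$$

We shall see that (3) has exactly one bounded solution with $\operatorname{Re}\Sigma:=\frac12(\Sigma+\Sigma^*)\ge m$. It splits into finite matrices $\Sigma_n(p)$ and $S_n(p)$, indexed by the Landau level $n\ge0$ and the parallel momentum $p=(p_3,p_4)$. On the lowest level,

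$$S_0(p)^{-1}=M(p)+iA(p)\,\gamma\cdot p\tag{4}$$

with real radial functions $M\ge m$ and $A$. As in [5], the *dynamical mass* is $M_0:=M(0)$. We also consider

$$\mathcal C=\frac B{2\pi}\int_{|p|\le\sqrt B}\operatorname{tr}S_0(p)\,\frac{d^2p}{(2\pi)^2},$$

the contribution of the soft modes to the chiral condensate. All other modes contribute nonnegatively. Chiral symmetry is said to be spontaneously broken if these quantities stay away from zero as $m\to0_+$.

**Theorem 1.** *Let $D$ be admissible and $B>0$. There is a constant $C$ such that, for all $\alpha>0$ and all $m>0$,*

$$M_0\ge\sqrt B\,\exp\big(-e^{C+C/\alpha}\big).$$

*Moreover $\liminf_{m\to0_+}\mathcal C>0$ for every $\alpha>0$.*

To describe the weak coupling regime, let $\gamma_E$ be Euler's constant and define $\kappa>0$ by

$$\kappa^2=\frac{2B\,e^{-\gamma_E}}{1+2B/\Lambda^2}.$$

In the variable $s=\log(\kappa/|p|)$, the equation with a bare photon formally reduces to $-M''=\frac{2\alpha}\pi M$. There is a Dirichlet condition at $s=0$ and a Neumann condition at $s=\log(\kappa/M_0)$. Since $M$ is positive, $2\alpha/\pi$ should be the lowest eigenvalue of this problem, which leads to (1).

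**Theorem 2.** *Let $D=D^\xi$, with $\xi\ge0$, $B$ and $\Lambda$ fixed. There is $\alpha_0>0$, and for each $\alpha\le\alpha_0$ a number $m_0(\alpha)>0$, such that, uniformly for $0<m\le m_0(\alpha)$,*

$$M_0=\kappa\,\exp\Big(-\frac\pi2\sqrt{\frac\pi{2\alpha}}+(1-\xi)\,\frac{\pi^2-4}{32}+O(\sqrt\alpha)\Big).$$

**Theorem 3.** *Let $D=D^{\rm sc}$, with $N$, $B$ and $\Lambda$ fixed. In the same sense as in Theorem 2,*

$$M_0=(\kappa M_\gamma^2)^{1/3}\exp\Big(-\frac{\pi}{\alpha\log(\kappa^2/M_\gamma^2)}+O\Big(\frac1{|\log\alpha|}\Big)\Big).$$

In particular, these formulas hold for every limit point of $M_0$ as $m\to0_+$.

## 3. Proofs

A dilation of $\mathbb R^4$ preserves $\alpha$ and the class of admissible propagators, so we assume from now on that $2B=1$. In this section, the positive constants $C$ and $c$ depend only on those in (2). We write

$$Y=\operatorname{Re}\Sigma,\qquad G=\operatorname{Re}S,\qquad t=|k_\perp|^2,\qquad \langle k\rangle=1+|k|.$$

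### 3.1. Preliminary results

**Lemma 4.** *For each $m>0$, equation (3) has a unique bounded solution with $Y\ge m$. It is norm continuous in $m$, and*

$$\|S\|\le 1/m,\qquad G=SYS^*\ge0.\tag{5}$$

*Proof.* We follow [8]. The map $\Phi$ is bounded because $D$ is integrable, and it preserves positivity because $D\ge0$. If $\Sigma$ is bounded and $\operatorname{Re}\Sigma\ge\delta>0$, then $iH+\Sigma$ and its adjoint are bounded below by $\delta$. Hence $S$ exists, $\|S\|\le1/\delta$, and the resolvent identity gives $\operatorname{Re}S=S(\operatorname{Re}\Sigma)S^*$.

Let $m\in[m_1,m_2]\subset(0,\infty)$. Consider the bounded convex open set of operators with $\inf\operatorname{spec}\operatorname{Re}\Sigma>m_1/2$ and $\|\Sigma\|<m_2+2\|\Phi\|/m_1+1$. It contains every solution with $Y\ge m$. The holomorphic map $\Sigma\mapsto m+\Phi((iH+\Sigma)^{-1})$ sends it into a subset at positive distance from its boundary, uniformly in $m$.

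By the Earle–Hamilton theorem [2], such a map is a strict contraction for the Carathéodory metric and has a unique fixed point. The contraction ratio depends only on this distance and on the diameter of the set. The iterates therefore converge in norm uniformly in $m$, which gives the continuity. $\square$

We now recall the Landau decomposition. Write $L^2(\mathbb R^2_\perp)=\mathfrak h\otimes\mathfrak g$. The kinetic momentum $\pi_\perp=-i\nabla_\perp-\mathcal A_\perp$ acts on $\mathfrak h$, and the generator $K=-i\nabla_\perp+\mathcal A_\perp$ of the magnetic translations acts irreducibly on $\mathfrak g$. Let $|j\rangle$, $j\ge0$, be the oscillator basis of $\mathfrak h$, with annihilation operator $a$. Then $e^{ik_\perp\cdot x_\perp}$ is the tensor product of a unitary on $\mathfrak g$ with

$$U=U(k_\perp)=e^{i(\zeta a^*+\bar\zeta a)},\qquad|\zeta|^2=t,\qquad |\langle0|U|j\rangle|^2=e^{-t}\,t^j/j!\,.$$

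The operator $H_\perp=\gamma_1\pi_1+\gamma_2\pi_2$ satisfies $H_\perp^2=\pi_\perp^2-B\sigma$. On $\mathfrak h\otimes\mathbb C^4$, the eigenspace of $H_\perp^2$ for the eigenvalue $n$ is

$$F_n=\big(|n\rangle\otimes\{\sigma=1\}\big)\oplus\big(|n-1\rangle\otimes\{\sigma=-1\}\big),$$

where the second summand is absent if $n=0$. Let $P_n$ be the projection onto $F_n$.

If $X$ acts trivially on $\mathfrak g$ and commutes with the parallel translations, it is a multiplication by operators $X(p)$ on $\mathfrak h\otimes\mathbb C^4$, and

$$\Phi(X)(p)=\frac{\alpha}{4\pi^3}\iint D_{\mu\nu}(k_\perp,p-q)\,\gamma_\mu\,U X(q)\,U^*\gamma_\nu\;d^2k_\perp\,d^2q.\tag{6}$$

This is continuous in $p$. Since $(1+|k|)^{-12}\le(1+t)^{-4}\langle k_\parallel\rangle^{-4}$, we also have

$$\|\Phi(X)(p)\|\le C\alpha\,\big(b*\|X(\cdot)\|\big)(p),\qquad b(q):=\langle q\rangle^{-4}\log(2+1/|q|).\tag{7}$$

**Lemma 5.** *The solution has the form $\Sigma(p)=\bigoplus_n\Sigma_n(p)$ and $S(p)=\bigoplus_nS_n(p)$, with blocks acting on $F_n$. Each $G_n(p)$ commutes with $\gamma_5$, and its compressions to the two eigenspaces of $\sigma$ are scalar. Formula (4) holds, and $\Sigma_0(0)=M_0$.*

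*Proof.* By uniqueness, $\Sigma$ commutes with every unitary which leaves $H$ and $\Phi$ invariant. This applies to the magnetic and parallel translations, and to the rotations of the two planes lifted to spinors. It also applies to the reflection along a unit vector $e$ of the parallel plane, which acts on spinors by $(\gamma\cdot e)\gamma_5$.

The rotations of the perpendicular plane are generated by $J=-i(x_1\partial_2-x_2\partial_1)+\sigma/2$, and $H_\perp^2=K^2-2BJ$. Hence $\Sigma$ commutes with each $P_n$.

Uniqueness also gives $\gamma_5\Sigma^*\gamma_5=\Sigma$ and $\gamma_5S^*\gamma_5=S$. So the real parts commute with $\gamma_5$, and the imaginary parts anticommute with it. Take $e\perp p$. On each eigenspace of $\sigma$, the anticommuting matrices $\gamma_5$ and $(\gamma\cdot e)\gamma_5$ generate all $2\times2$ matrices. Therefore the compressions of $G_n(p)$ and $Y_n(p)$ are scalar.

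On $F_0$ we have $H=\gamma\cdot p$, and for $p\ne0$ the commutant of $(\gamma\cdot e)\gamma_5$ is spanned by $1$ and $\gamma\cdot p$. This proves (4). Finally, $\operatorname{Im}\Sigma_0$ is odd and continuous, so it vanishes at $0$. $\square$

We set $E(p)=(M^2+A^2|p|^2)^{1/2}$, so that $\|S_0\|=1/E$ and $G_0=M/E^2$. The next lemma gives a bound on $S$ which does not depend on $m$.

**Lemma 6.** *There are radii $\delta_n=c\,(n+1)^{-1/2}$ such that*

$$Y_n(p)\ge\frac{c\,\alpha}{(n+1)^2}\int_{|q-p|\le\delta_n}\operatorname{tr}G_n(q)\,d^2q.\tag{8}$$

*Consequently, for every disc $Q$ of radius one,*

$$\int_Q\|S_n(q)\|^2\,d^2q\le \frac{C\,(n+1)^3}{\alpha}.\tag{9}$$

*Proof.* Let $n\ge1$ and let $\theta>0$ be a small constant. We use $Y\ge\Phi(P_nG)$ and restrict the integral (6) to $\theta/2n\le t\le\theta/n$ and $|p-q|\le\delta_n$. This annulus in $k_\perp$ has area of order $1/n$, and $D\ge(c/n)\,T$ in the region of integration. So it suffices to prove there, with $X=G_n(q)$, that

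$$\mathcal T:=T_{\mu\nu}(k)\,P_n\gamma_\mu UXU^*\gamma_\nu P_n\ge c\operatorname{tr}X\quad\text{on }F_n.\tag{10}$$

With $Z=\zeta a^*+\bar\zeta a$, we have $\|Z|j\rangle\|^2=t(2j+1)\le3\theta$ for $j\le n$. Taylor's formula for $e^{iZ}$ gives, for $\theta$ small and $j\le n$,

$$|\langle j|U|j\rangle|^2\ge\tfrac12,\qquad z:=|\langle n-1|U|n\rangle|^2=|\langle n|U|n-1\rangle|^2\in[\theta/4,\,2\theta].$$

Let $x_\pm\ge0$ be the scalar compressions of $X$ to $\{\sigma=\pm1\}$. Suppose first that $k_\parallel=0$. Then $T$ projects onto the span of $e_3$, $e_4$ and a unit vector $e'$ of the perpendicular plane, and $\mathcal T$ is the sum of three corresponding terms.

The matrix $P_nUXU^*P_n$ commutes with $\gamma_5$. Identifying $F_n$ with $\mathbb C^4$, its off-diagonal part with respect to $\sigma$ is thus a combination of the $\gamma_i\gamma_j$ with $i\in\{1,2\}$ and $j\in\{3,4\}$. The map $W\mapsto\gamma_3W\gamma_3+\gamma_4W\gamma_4$ annihilates these matrices. The directions $e_3$ and $e_4$ therefore contribute at least $\operatorname{diag}(x_+,x_-)$.

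Since $\gamma\cdot e'$ reverses $\sigma$, the direction $e'$ contributes a nonnegative matrix with diagonal blocks $zx_-$ and $zx_+$. For $\psi\in F_n$ with components of norms $u_\pm$, we obtain

$$\langle\psi,\mathcal T\psi\rangle\ge x_+u_+^2+x_-u_-^2+z\,\big(\sqrt{x_-}\,u_+-\sqrt{x_+}\,u_-\big)^2 .$$

If $x_+\ge x_-$, the last square is at least $\frac12x_+u_-^2-x_+u_+^2$, so the right hand side is at least $\frac z2x_+|\psi|^2$. The other case is symmetric. Hence $\mathcal T\ge\frac\theta{32}\operatorname{tr}X$.

For $k_\parallel\neq0$ we have $\|T(k)-T(k_\perp,0)\|\le|k_\parallel|/|k_\perp|$. So (10) persists if the constant in $\delta_n$ is small enough.

For $n=0$, take $\theta/2\le t\le\theta$. Then $X$ is scalar and $\mathcal T=e^{-t}(T_{33}+T_{44})X\ge e^{-t}X$. This completes the proof of (8).

Now let $Q'$ be a disc of diameter $\delta_n$, and set $g=\int_{Q'}\operatorname{tr}G_n\in(0,\infty)$. By (5) and (8),

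$$\operatorname{tr}G_n(p)\ge c\,\alpha\,(n+1)^{-2}\,g\,\|S_n(p)\|^2\qquad\text{for }p\in Q'.$$

Integrating over $Q'$ and dividing by $g$ gives $\int_{Q'}\|S_n\|^2\le C(n+1)^2/\alpha$. A unit disc is covered by $C(n+1)$ such discs, which proves (9). $\square$

**Lemma 7.** *We have $\|\Sigma_0(p)-m\|\le C\sqrt\alpha$ for all $p$, and*

$$\|\Sigma_0(p)-M_0\|\le C\sqrt\alpha\;|p|\sqrt{\log(e/|p|)}\qquad\text{for }|p|\le1.\tag{11}$$

*Proof.* By (6),

$$\Sigma_0(p)=m+\alpha\sum_n\int\mathcal K_n(p-q)\,S_n(q)\,d^2q,$$

where $\mathcal K_n$ is a linear map on matrices obtained by integrating over $k_\perp$. We have

$$\|P_0\gamma_\mu UP_n\|^2\le e^{-t}\Big(\frac{t^n}{n!}+\frac{t^{n-1}}{(n-1)!}\Big)\le C\,\frac{(1+t)^3}{(n+1)^3},$$

where the second term is omitted if $n=0$. With (2), this yields

$$\|\mathcal K_n(q)\|\le\frac{C\,b(q)}{(n+1)^3},\qquad\|\nabla\mathcal K_n(q)\|\le\frac{C\,\langle q\rangle^{-4}}{(n+1)^3\,|q|}.\tag{12}$$

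The first assertion follows from (9) and the Cauchy–Schwarz inequality on unit discs, because $\sum(n+1)^{-3/2}<\infty$.

Let $|p|\le1$. Then $\|\mathcal K_n(p-q)-\mathcal K_n(-q)\|\le C(n+1)^{-3}h_p(q)$, where

$$h_p(q)=\begin{cases}\langle q\rangle^{-4}\,|p|/|q|&\text{if }|q|\ge2|p|,\\ 1+\big|\log(|p-q|/|q|)\big|&\text{if }|q|<2|p|.\end{cases}$$

In the first case we integrate the gradient along a segment. In the second case we integrate it along a ray and a circular arc centred at the origin. The $L^2$ norm of $h_p$ on $\{|q|\le3\}$ is at most $C|p|\sqrt{\log(e/|p|)}$, and $h_p\le|p|\langle q\rangle^{-4}$ elsewhere. Using (9) again gives (11). $\square$

### 3.2. Proof of Theorem 1

By (4) and (11),

$$E(p)\le M_0+C(1+\sqrt\alpha)\,|p|\sqrt{\log(e/|p|)}\qquad\text{for }|p|\le1.$$

We may assume $M_0<1$. For $|p|\ge M_0$, the first term can be absorbed into the second. Then (9) with $n=0$ gives

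$$\frac C\alpha\ge\int_{M_0\le|p|\le1}\frac{d^2p}{E^2}\ge\frac c{1+\alpha}\int_{M_0}^1\frac{dr}{r\log(e/r)}=\frac c{1+\alpha}\,\log\log\frac e{M_0}.$$

This is the stated bound on $M_0$.

Fix $\alpha$ and let $m\le1$. Then $M_0$ is bounded below by the above, and bounded above by Lemma 7. By (11), we have $M\ge M_0/2$ and $E\le2M_0$ on a disc whose radius does not depend on $m$. Since $\operatorname{tr}S_0=2M/E^2>0$, the bound on $\mathcal C$ follows. $\square$

## 4. The lowest Landau level at weak coupling

From now on $\alpha$ is small, and constants may depend on $\xi$, $N$ and $\Lambda$, but not on $\alpha$ or $m$. Note that $D^{\rm sc}$ satisfies (2) uniformly for small $\alpha$. By Theorem 1 we can choose $m_0(\alpha)$ so that

$$m\le\alpha M_0\qquad\text{for }m\le m_0(\alpha).\tag{13}$$

We set $M_*=\sup M$, $r=|p|$ and $\rho=r^2/E^2$. By (8) with $n=0$, for every unit disc $Q$,

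$$\alpha\int_QG_0\le C M_*.\tag{14}$$

### 4.1. The contribution of the higher levels

Let $S^\perp=(1-P_0)S$ and $G^\perp=\operatorname{Re}S^\perp$. The higher levels enter the equation for $\Sigma_0$ only through $\mathcal R=P_0\Phi(S^\perp)P_0$. This matrix has the same symmetries as $\Sigma_0$, so its real part is scalar and its imaginary part is odd.

**Lemma 8.** *For small $\alpha$ and all $m>0$,*

$$0\le\operatorname{Re}\mathcal R(p)\le C\alpha M_*,\qquad\|\operatorname{Im}\mathcal R(p)\|\le C\alpha\,|p|.$$

*Proof.* Suppose that $\|\Sigma-m\|\le1/2$. Since $|H|\ge1$ on the higher levels, we get $\|S^\perp\|\le2$. Then (7) and (9) with $n=0$ give $\|\Sigma-m\|\le C\sqrt\alpha\le1/4$. The supposition is true for large $m$ by (5), so by continuity it is true for all $m$. Thus $\|S^\perp\|\le2$. By (12), $\mathcal R$ is Lipschitz with constant $C\alpha$, which proves the second bound.

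Let $\bar R=\|\Phi(G^\perp)\|$. By (5) and (7),

$$\|G^\perp(q)\|\le4\|Y(q)\|\le4\big(m+C\alpha\,(b*G_0)(q)+\bar R\big).$$

We apply (7) once more. Since $b*b\le C\langle\cdot\rangle^{-4}$ and $m\le M_*$, inequality (14) gives $\bar R\le C\alpha(M_*+\bar R)$. Hence $\bar R\le C\alpha M_*$. $\square$

### 4.2. Proof of Theorem 2

For $k\in\mathbb R^2$ define

$$v(k)=\int_0^\infty\frac{e^{-t-(t+|k|^2)/\Lambda^2}}{t+|k|^2}\,dt,\qquad w(k)=|k|^2\int_0^\infty\frac{e^{-t-(t+|k|^2)/\Lambda^2}}{(t+|k|^2)^2}\,dt.$$

Then $0\le w\le v$. Both functions and their gradients have Gaussian decay. On bounded sets, the expansion of the exponential integral shows that $v=2\log(\kappa/|k|)+O(|k|)$ and that $w$ is Lipschitz with $w(0)=1$. Set

$$V=2v-(1-\xi)w,\qquad r_0=\kappa\,e^{(\xi-1)/4},\qquad\beta=\frac{\xi-1}{2\pi},\qquad\omega^2=\frac{2\alpha}\pi.$$

Thus $V\ge v$, and $V=4\log(r_0/|k|)+O(|k|)$ on bounded sets.

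Only $\gamma_3$ and $\gamma_4$ couple $F_0$ to itself, and $\sum_{j=3,4}\gamma_j(\gamma\cdot q)\gamma_j=0$. Identify the parallel plane with $\mathbb C$. Conjugation of $\gamma\cdot q$ by $\gamma\cdot k/|k|$ replaces $q$ with $\bar q\,k/\bar k$. Hence (6), (13) and Lemma 8 give

$$M(p)=\frac\alpha{4\pi^2}\int V(p-q)\,\frac{M(q)}{E(q)^2}\,d^2q+R(p),\qquad0\le R\le C\alpha M_*,\tag{15}$$

$$(A(p)-1)\,p=\frac{(1-\xi)\,\alpha}{4\pi^2}\int w(p-q)\,\frac{p-q}{\bar p-\bar q}\;\frac{\bar q\,A(q)}{E(q)^2}\,d^2q+O(\alpha|p|).\tag{16}$$

**Step 1: the function $A$.** Let $r\le1$. If $|p|,|q|\le r$, then $V(p-q)\ge c\log(e/r)$. Integrating (15) against $E^{-2}$ over this disc gives

$$\int_{|q|\le r}E^{-2}\,d^2q\le \frac{C}{\alpha\log(e/r)}.$$

Let $r_\alpha=\exp(-\alpha^{-1/2})$. For $|q|\ge r_\alpha$, Lemma 7 gives $|A-1|\le C\alpha^{1/4}$, so $E\ge|q|/2$. Splitting the integrals at $r_\alpha$, we find

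$$\int_0^{2r_0}\rho\,\frac{dr}r\le\frac C{\sqrt\alpha},\qquad\int\frac{e^{-c|q|^2}}{E(q)}\,d^2q\le C.\tag{17}$$

Let $|p|\le r_0$. In (16) we discard the region $|q|>2r_0$, and replace $w$ by $1$ in the remaining region. Both error integrals vanish at $p=0$ by parity. Their kernels are Lipschitz in $p$ with constant $Ce^{-c|q|^2}$, and $|qA|/E^2\le1/E$. By (17) they contribute $O(\alpha|p|)$.

Expanding in a geometric series shows that the mean of $\bar q\,(p-q)/(\bar p-\bar q)$ over the circle $|q|=r$ is $-p\min(1,r^2/|p|^2)$. Therefore

$$A(p)=1+\beta\alpha\int_0^{2r_0}\min\Big(1,\frac{r^2}{|p|^2}\Big)A\,\rho\,\frac{dr}r+O(\alpha)\qquad\text{for }|p|\le r_0.\tag{18}$$

For $|p|\ge r_0$, Lemma 7 gives $|A-1|\le C\sqrt\alpha$. The function $A$ is bounded, because $\Sigma_0$ is Lipschitz by (5) and (12). So (17) and (18) imply

$$\sup|A-1|\le C\sqrt\alpha,\qquad \rho\le2.$$

**Step 2: a differential equation for the mass.** For $r\le r_0$ we use the variable $s=\log(r_0/r)$, and we set $L=\log(r_0/M_0)$. If $p$ and $q$ correspond to $s$ and $s'$, the angular mean of $\log(r_0/|p-q|)$ is $\min(s,s')$. So (15) and (17) give

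$$M=f+\epsilon,\qquad f(s):=\omega^2\int_0^\infty\min(s,s')\,M\rho\;ds',\qquad|\epsilon(s)|\le C(\alpha+\sqrt\alpha\,e^{-s})M_*.\tag{19}$$

They also give $M\le C\sqrt\alpha\,M_*$ for $r\ge r_0$. The function $f$ is increasing and concave, and

$$-f''=\omega^2\rho M,\qquad f(0)=0,\qquad f'(\infty)=0,\qquad f(\infty)=M_0+O(\alpha M_*).$$

It follows that $M_*\le2M_0$. By (17), we also have $f'\le C\sqrt\alpha\,M_0$.

Define $s_1$ by $f(s_1)=M_0/2$, so that $s_1\ge c/\sqrt\alpha$. For $s\ge s_1$ we have $|\epsilon|\le C\alpha M_0$ and $M\ge M_0/4$, and hence $\rho\le16\,e^{-2(s-L)}$. Therefore

$$0\le f(\infty)-f(s)=\omega^2\int_s^\infty(s'-s)M\rho\,ds'\le C\alpha M_0\,\big(1+(L-s)_+\big)^2\qquad(s\ge s_1).$$

Taking $s=s_1$ shows that $L-s_1\ge c/\sqrt\alpha$. On the other hand $\rho\ge1/6$ on $[0,L]$, so (17) bounds $L$ from above. We have proved

$$\frac c{\sqrt\alpha}\le L\le\frac C{\sqrt\alpha},\qquad\Big|\frac{M(s)}{M_0}-1\Big|\le C\alpha\,\big(1+(L-s)_+\big)^2\quad\text{for all }s\ge0.\tag{20}$$

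For $s\le s_1$, the last inequality holds simply because $\alpha(L-s)^2\ge c$.

Let $\rho_0=(1+e^{2(s-L)})^{-1}$. Since $1/\rho=A^2+(M/M_0)^2e^{2(s-L)}$, estimate (20) gives $\rho=\rho_0\,(1+O(\sqrt\alpha))$. Inserting this in (18) yields

$$A(s)=1+\beta\alpha\min(s,L)+O(\alpha).$$

Returning to the expression for $1/\rho$, we obtain

$$\rho=\rho_0-2\beta\alpha s\,\mathbf 1_{[0,L]}+O\big(\alpha\,\mathbf 1_{[0,L]}+\sqrt\alpha\,e^{-|s-L|}\big).\tag{21}$$

**Step 3: the eigenvalue condition.** Let $\Omega=\pi/(2L)$ and $\varphi(s)=\sin(\Omega\min(s,L))$. Two integrations by parts give

$$\Omega^2\int_0^Lf\varphi\,ds=\omega^2\int_0^\infty\rho M\varphi\,ds.$$

We insert (21) in the right hand side and estimate three errors.

- The remainder in (21) contributes $O(\sqrt\alpha\,M_0)$ to the integral.
- The function $\rho_0-\mathbf 1_{\{s\le L\}}$ is odd about $L$ and decays exponentially, while $|M\varphi/M_0-1|\le C\alpha(1+|s-L|)^2$ by (20). So replacing $\rho_0$ with $\mathbf 1_{[0,L]}$ costs $O(\alpha M_0)$.
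- By (19), replacing $M$ with $f$ on $[0,L]$ costs $O(\sqrt\alpha\,M_0)$.

By concavity, $\int_0^Lf\varphi\ge cLM_0$. We conclude that

$$\frac{\Omega^2}{\omega^2}=1-2\beta\alpha\,\bar s+O(\alpha),\qquad\bar s:=\frac{\int_0^Ls\,f\varphi\,ds}{\int_0^Lf\varphi\,ds}\in[0,L].\tag{22}$$

In particular $\Omega^2=\omega^2(1+O(\sqrt\alpha))$.

The function $u=f/M_0-\varphi$ satisfies $u''+\Omega^2u=(\Omega^2f-\omega^2\rho M)/M_0$ on $[0,L]$. By (19), (21) and (22), the right hand side has $L^1$ norm $O(\alpha)$. Moreover $u(L)$ and $u'(L)$ are $O(\alpha)$. Duhamel's formula gives $|u|\le C\alpha/\Omega\le C\sqrt\alpha$, and so

$$\bar s=\frac2L\int_0^Ls\sin^2(\Omega s)\,ds+O(1)=\Big(\frac12+\frac2{\pi^2}\Big)L+O(1).$$

Let $L_0=\pi/(2\omega)$. Then $L=L_0\,\omega/\Omega$ and $\alpha L_0^2=\pi^3/8$. By (22),

$$L=L_0+\beta\alpha L_0^2\Big(\frac12+\frac2{\pi^2}\Big)+O(\sqrt\alpha)=\frac\pi2\sqrt{\frac\pi{2\alpha}}+(\xi-1)\,\frac{\pi^2+4}{32}+O(\sqrt\alpha).$$

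Since $M_0=\kappa\,e^{(\xi-1)/4}e^{-L}$, the theorem follows. $\square$

### 4.3. Proof of Theorem 3

In this subsection we set

$$\varepsilon=M_\gamma^2=\frac{N\alpha}\pi,\qquad s=\log\frac\kappa r,\qquad L=\log\frac\kappa{M_0},\qquad\ell=\log\frac\kappa{\sqrt\varepsilon},\qquad\lambda=\frac{2\alpha\ell}\pi.$$

The parallel block of $D^{\rm sc}$ is scalar, so the lowest level does not contribute to $A$. Lemma 8 and (13) give $A=1+O(\alpha)$ and

$$M(p)=\frac\alpha{2\pi^2}\int v_\varepsilon(p-q)\frac{M(q)}{E(q)^2}\,d^2q+O(\alpha M_*),\qquad v_\varepsilon(k)=\int_0^\infty\frac{e^{-t-(t+|k|^2)/\Lambda^2}}{t+|k|^2+\varepsilon e^{-t}}\,dt.\tag{23}$$

The kernel is radial and decreasing, with $v_\varepsilon\le v$. Since $t+\varepsilon e^{-t}\ge(t+\varepsilon)/2$, we have $|\nabla v_\varepsilon|\le C\varepsilon^{-1/2}e^{-c|k|^2}$. For the same reason, replacing $\varepsilon e^{-t}$ with $\varepsilon$ changes $v_\varepsilon$ by $O(\varepsilon\ell)$. Hence

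$$v_\varepsilon(r)=\log\frac{\kappa^2}{r^2+\varepsilon}+O(r+\varepsilon\ell)\qquad\text{for }r\le1.$$

Thus $v_\varepsilon(0)=2\ell\,(1+O(\alpha))$, and $\chi=v_\varepsilon/v_\varepsilon(0)$ satisfies

$$\chi=\min\Big(\frac s\ell,1\Big)+O\Big(\alpha+\frac{e^{-s}+e^{-|s-\ell|}}\ell\Big)\ \ (s\ge0),\qquad\chi\le\frac{Ce^{s}}\ell\ \ (s\le0).\tag{24}$$

We subtract a rank one part from the kernel, as is usual in weak coupling problems [7, 14]. By (23),

$$M(p)-\chi(p)M_0=\frac\alpha{2\pi^2}\int\big[v_\varepsilon(p-q)-\chi(p)\,v_\varepsilon(q)\big]\frac{M(q)}{E(q)^2}\,d^2q+O(\alpha M_*).$$

The bracket vanishes at $q=0$, so it is bounded by $C\min(\ell,|q|/\sqrt\varepsilon)$. It is also bounded in $L^1(d^2q)$. Since $E\ge|q|/2$, the right hand side is $O(\alpha\ell^2M_*)$. In particular $M_*\le2M_0$.

The gradient bound, (14) and (23) also give

$$|M(r)-M_0|\le C\,(\alpha+r/\sqrt\varepsilon)\,M_0.\tag{25}$$

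As $|\chi-1|\le Cr/\sqrt\varepsilon$, the two estimates combine into

$$|M/M_0-\chi|\le C\alpha+C\min(\alpha\ell^2,\,r/\sqrt\varepsilon).\tag{26}$$

At $p=0$, equation (23) reads

$$\frac{1+O(\alpha)}\lambda=\int_{\mathbb R}\chi\,\frac M{M_0}\,\rho\;ds.\tag{27}$$

Suppose that $M_0\ge\alpha^2$. Then (25) gives $\rho\le C\min(1,r^2/\alpha^4)$, and the integral in (27) is $O(\ell)$. This is impossible because $\lambda\ell\to0$. So $M_0\le\alpha^2$, and $e^{\ell-L}=M_0/\sqrt\varepsilon\le C\alpha$. By (25), it follows that $E^2=(r^2+M_0^2)(1+O(\alpha))$. In other words, $\rho=\rho_0\,(1+O(\alpha))$ with $\rho_0=(1+e^{2(s-L)})^{-1}$.

By (26) and then (24), the integral in (27) equals

$$\int_{\mathbb R}\chi^2\rho_0\,ds+O(\alpha L+\alpha\ell^3)=\int_0^\infty\min\Big(\frac s\ell,1\Big)^2\rho_0\,ds+O\Big(\alpha L+\frac1\ell\Big)=L-\frac{2\ell}3+O\Big(\alpha L+\frac1\ell\Big).$$

Since $L\ge\ell$, we first get $L\le C/\lambda$, that is, $\alpha L\le C/\ell$. Therefore

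$$L=\frac1\lambda+\frac{2\ell}3+O\Big(\frac1\ell\Big).$$

This is the stated formula, because $\kappa\,e^{-2\ell/3}=(\kappa M_\gamma^2)^{1/3}$. $\square$

## 5. Comparison with earlier computations

### 5.1. Covariant gauges

Theorem 2 proves (1), with an exponent which depends neither on the gauge nor on the cutoff. The proof also justifies, to leading order, the trigonometric profile of the mass function obtained in [6]. The constant is

$$C=\sqrt{\frac{2}{1+2B/\Lambda^2}}\;\exp\Big(-\frac{\gamma_E}2+(1-\xi)\,\frac{\pi^2-4}{32}\Big).$$

As $\Lambda\to\infty$, it tends to about $1.060$ in the Feynman gauge ($\xi=1$) and $1.273$ in the Landau gauge ($\xi=0$). Although $A=1+O(\sqrt\alpha)$, setting $A=1$ would give a wrong constant for every $\xi\ne1$.

### 5.2. The screened photon

In [5, Eq. (48)], numerical solutions of the lowest Landau level equation, for $10^{-3}\le\alpha\le10^{-1}$, were fitted by

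$$\log\frac{m_{\rm dyn}}{\sqrt{2B}}=\log a_0+\frac{a_1}3\log\frac{N\alpha}\pi-\frac{a_2}{(\alpha/\pi)^{a_3}\,\log^{a_4}(a_5\pi/N\alpha)}.$$

Theorem 3 shows that, for the propagator $D^{\rm sc}$, this form is asymptotically exact with all Landau levels included. The parameters are compared in Table 1. The combination $\log(\pi/N\alpha)-\gamma_E$ also occurs in the leading logarithm computation of [9].

| Parameter | Fit in [5] | Theorem 3 | Value as $\Lambda\to\infty$ |
|---|---|---|---|
| $a_1,a_2,a_3,a_4$ | $1$ | $1$ | $1$ |
| $a_5$ | $0.58\pm0.02$ | $\kappa^2/2B$ | $e^{-\gamma_E}\approx0.561$ |
| $a_0$ | $1$ | $(\kappa^2/2B)^{1/6}$ | $e^{-\gamma_E/6}\approx0.908$ |

*Table 1. Fitted and exact parameters of the dynamical mass with a screened photon.*

## 6. Conclusion

In the rainbow Schwinger–Dyson equation, a constant magnetic field breaks chiral symmetry at every coupling. Positivity bounds the propagator locally in $L^2$, uniformly in the bare mass. A massless propagator on the lowest Landau level would violate this bound, because only two momentum variables remain. The argument does not require the lowest level to dominate. At weak coupling it does dominate, accurately enough to determine the prefactor of the mass.

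The limits are taken in the order $m\to0$, then $\alpha\to0$, at fixed $\Lambda^2/B$. The resulting constants converge as $\Lambda\to\infty$, but we do not remove the cutoff at fixed $\alpha$, and we do not estimate the vertex corrections.
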